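\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{pf}[1][Proof]{\medskip\noindent\textbf{#1.} }{\hfill$\Box$\medskip}

\title{A short proof of global existence\\ for heat-conducting fluids of Korteweg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
We give a short, self-contained proof of Haspot's theorem that the non-isothermal Korteweg system in dimension $N\ge3$ has a unique global solution for data close to a stable equilibrium in critical Besov spaces. At the linear level, the rough part of the temperature is removed by solving a heat equation, and one energy estimate then covers all frequencies. All the nonlinear terms are bounded by a single inequality, whose hypothesis is checked by counting derivatives. The same argument gives Haspot's two other global results, which concern dimension two and temperature dependent coefficients.

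\section{Introduction}

\subsection{The Korteweg system}
In the model of Dunn and Serrin \cite{DS}, the energy of a fluid depends on the gradient of its density. We study this model on $\R^N$, in the form derived by Haspot \cite{H}:
$$
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\[1mm]
\p_tu+u\cdot\n u-\rho^{-1}\dv D+\rho^{-1}\n p=\n\big(\kappa\D\rho+\frac12\kappa'|\n\rho|^2\big),\\[1mm]
\p_t\theta+u\cdot\n\theta-\rho^{-1}\dv(\chi\n\theta)+\rho^{-1}TP_1(\rho)\dv u=\rho^{-1}D:\n u .
\end{cases}
\leqno{(NHV)}
$$
The unknowns are the density $\rho>0$, the velocity $u$, and the thermal energy $\theta=\Psi(T)$, where $T$ is the temperature and $\Psi'>0$. The pressure, viscous stress and thermal diffusivity are
$$
p=P_0(\rho)+TP_1(\rho),\qquad D=\lambda(\dv u)\,\mathrm{Id}+\mu(\n u+{}^t\n u),\qquad \chi=\eta/\Psi'(T).
$$
The capillarity $\kappa$ depends on $\rho$ only, while $\lambda,\mu,\eta$ may depend on $\rho$ and $\theta$. All these functions are smooth.

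\subsection{Stable equilibria}
Fix $\bar\rho>0$, $\bar T>0$ and $\bar\theta=\Psi(\bar T)$. A bar over a coefficient denotes its value at this state. We assume throughout that
$$
\bar\kappa>0,\quad\bar\mu>0,\quad\bar\lambda+2\bar\mu>0,\quad\bar\eta>0,\quad P_0'(\bar\rho)+\bar TP_1'(\bar\rho)>0.
\leqno{(S)}
$$
The last condition says that the pressure increases with the density at fixed temperature. We work with the perturbation
$$
U=(q,u,\cT),\qquad q=\frac{\rho-\bar\rho}{\bar\rho},\qquad \cT=\theta-\bar\theta,
$$
and denote its initial value by $U_0$.

\section{Mathematical results}

For isothermal capillary fluids, global solutions near equilibrium were obtained by Hattori and Li \cite{HL} in Sobolev spaces, and by Danchin and Desjardins \cite{DD} in critical Besov spaces. Danchin \cite{D} treated heat-conducting gases without capillarity in critical spaces. The corresponding theory for $(NHV)$ is due to Haspot \cite{H}, who uses the fixed point scheme of \cite{DD}. We keep that scheme and simplify the two estimates on which it rests.

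Up to a change of pressure law, $(NHV)$ is invariant under
$$
(\rho,u,\theta)(t,x)\longmapsto(\rho,\ell u,\ell^2\theta)(\ell^2t,\ell x),\qquad \ell>0 .
$$
With $n=N/2$, the critical regularities of $q$, $u$, $\cT$ are therefore $n$, $n-1$, $n-2$. Below, $B^s=\dot B^s_{2,1}(\R^N)$, and $\tB^{s,s'}$ has index $s$ at low frequencies and $s'$ at high frequencies (see Section \ref{s:besov}).

\begin{definition}
Let $X$ be a Banach space of distributions and let $I$ be $\R_+$ or $[0,t_*]$. We denote by $E_I(X)$ the space of $U\in C_b(I;X)$ such that $\D U\in L^1(I;X)$, with the norm
$$
\|U\|_{E_I(X)}=\sup_{t\in I}\|U(t)\|_X+\int_I\|\D U(t)\|_X\,dt .
$$
We write $E(X)$ when $I=\R_+$.
\end{definition}

The main result is Theorem 1 of \cite{H}.

\begin{theorem}\label{t1}
Let $N\ge3$ and $\Psi(T)=AT$ with $A>0$. Suppose that $\lambda,\mu,\eta$ depend only on $\rho$ and that $(S)$ holds. Set
$$
X=\tB^{n-1,n}\times(B^{n-1})^N\times\tB^{n-1,n-2}.
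$$
There are $\e_0,C>0$, depending only on $N$, the coefficients and the equilibrium, with the following property. If $\|U_0\|_X\le\e_0$, then $(NHV)$ has a unique solution $U$ in $E(X)$, and $\|U\|_{E(X)}\le C\|U_0\|_X$.
\end{theorem}

Here $E(X)$ is the space called $E^{N/2}$ in \cite{H}. Uniqueness holds in the whole of this space, with no smallness assumption on the competing solution.

\begin{remark}\label{r:sign}
In Theorem 1 of \cite{H}, the last condition of $(S)$ is printed as $\p_\rho P_0(\bar\rho)>0$. The proof given there uses the derivative of the total pressure, as we do (see condition $(D)$ and Proposition 9 of that paper). If $P_1'(\bar\rho)\ge0$, the printed condition implies ours. In general it has to be read as in $(S)$: we show in the Appendix that the theorem is false if one only assumes $P_0'(\bar\rho)>0$.
\end{remark}

With a few more lines, the proof also gives Theorems 2 and 3 of \cite{H}.

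\begin{theorem}\label{t2}
For $N=2$ and any $\e'>0$, Theorem \ref{t1} holds with
$$X=\tB^{0,1+\e'}\times(\tB^{0,\e'})^2\times\tB^{0,-1+\e'}$$
and with constants that also depend on $\e'$.
\end{theorem}

\begin{theorem}\label{t3}
Let $N\ge2$, and let $\Psi$ and the coefficients be as general as in Section 1. Under $(S)$, the conclusion of Theorem \ref{t1} holds with
$$X=\tB^{n-1,n+1}\times(\tB^{n-1,n})^N\times\tB^{n-1,n}.$$
\end{theorem}

We do not consider the local results for large data of \cite{H}.

The linear estimate in \cite{H} is proved separately at low, medium and high frequencies, using two energy functionals and a study of the eigenvalues. The nonlinear terms are then bounded one at a time by paradifferential calculus in hybrid spaces. It has since become known that the linearized system obeys a heat-like bound at every frequency. This comes from Kawashima's method of adding a cross term to the energy \cite{K}. See Charve, Danchin and Xu \cite{CDX} and Chikami and Kobayashi \cite{CK} for the isothermal case, and Kawashima, Shibata and Xu \cite{KSX} and Angeles, Plaza and Valdovinos \cite{APV} for the heat-conducting case. We reprove that bound as (\ref{decay}) below. It measures $\cT$ with the same regularity as $u$, which is one derivative more than Theorem \ref{t1} allows.

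Our contribution consists of two observations.
\begin{itemize}
\item The space for the temperature is the sum $B^{n-1}+B^{n-2}$. The heat flow of the rougher summand has its gradient in $L^1(B^{n-1})$, so it is an admissible force in the momentum equation. The critical linear estimate thus follows from (\ref{decay}) by superposition.
\item Each unknown can be given a weight, and every product of total weight $k\in[2,N+2)$ obeys the same estimate (Proposition \ref{p:count}). The nonlinear analysis is reduced to adding integers.
\end{itemize}
The second observation turns the usual scaling heuristic into an inequality. Homogeneity conditions play a similar role in the abstract theory of Pr\"uss, Simonett and Wilke \cite{PSW}. We need no eigenvalues, no Helmholtz decomposition, no Chemin--Lerner spaces and no product or composition laws in hybrid spaces.

Section \ref{s:besov} introduces the spaces and the counting inequality. The theorems are proved in Section \ref{s:global}. The Appendix proves the two classical facts on Besov spaces that we use, and justifies Remark \ref{r:sign}.

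\section{Dyadic decomposition and Besov spaces}\label{s:besov}

\subsection{Definitions and classical properties}
We consider tempered distributions $f$ whose Fourier transform is locally integrable, and set
$$
\widehat{\D_jf}=\mathbf 1_{\{2^j\le|\xi|<2^{j+1}\}}\widehat f,\qquad f^l=\sum_{j<0}\D_jf,\qquad f^h=f-f^l,
$$
$$
\|f\|_{B^s}=\sum_{j\in\Z}2^{js}\|\D_jf\|_{L^2},\qquad \|f\|_{\tB^{s,s'}}=\|f^l\|_{B^s}+\|f^h\|_{B^{s'}}.
$$
By Plancherel's theorem, smooth cut-offs give equivalent norms. For $s\le n$ these are Banach spaces. A larger low frequency index will occur only as an extra condition on a function that already lies in such a space. The Cauchy--Schwarz inequality in $\xi$ gives
\begin{equation}\label{bern}
\|\n^m\D_jf\|_{L^\infty}\lesssim2^{j(m+n)}\|\D_jf\|_{L^2},
\end{equation}
so that $B^n\hookrightarrow L^\infty$. From the definition we also have $\|\n f\|_{B^{s-1}}\simeq\|f\|_{B^s}$ and
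$$
\tB^{n-1,n}=B^{n-1}\cap B^n,\qquad \tB^{n-1,n-2}=B^{n-1}+B^{n-2}.
$$

The next proposition is classical (see \cite[Chapter 2]{BCD}), and is proved in the Appendix. We write $\mathcal B=\R\oplus B^n$.

\begin{proposition}\label{p:classical}
{\rm(i)} If $a,b\ge0$ and $a+b<N$, then
$$\|fg\|_{B^{n-a-b}}\lesssim\|f\|_{B^{n-a}}\|g\|_{B^{n-b}}.$$
{\rm(ii)} If $\phi\in C^\infty(\R^d)$, then $f\mapsto\phi(f)$ is bounded and Lipschitz from each bounded subset of $(B^n)^d$ into $\mathcal B$.
\end{proposition}

This gives a meaning to all the products below. The rules of calculus extend to them by density.

\subsection{Weights and the counting inequality}
From now on, norms in time are taken over $I=\R_+$ or $[0,t_*]$, and no constant depends on $I$. For $k\ge0$, let
$$
Y_k=C_b(B^{n-k})\cap L^1(B^{n-k+2}),\qquad Z_k=L^1(B^{n-k}).
$$
We say that $f$ has \emph{weight} $k$ if $f\in Y_k$. A function may have several weights, and each derivative adds one to the weight.

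\begin{proposition}\label{p:count}
Let $f_1,\dots,f_m$ have weights $k_1,\dots,k_m\ge0$. If the total weight $k=\sum k_i$ satisfies $2\le k<N+2$, then
$$
\|c\,f_1\cdots f_m\|_{Z_{k-2}}\lesssim\|c\|_{L^\infty(\mathcal B)}\prod_{i=1}^m\|f_i\|_{Y_{k_i}}.
$$
\end{proposition}

\begin{pf}
Put $\alpha_i=k_i/k$ and $a_i=k_i-2\alpha_i$. Then $\sum\alpha_i=1$, $a_i=\alpha_i(k-2)\ge0$ and $\sum a_i=k-2<N$. At almost every time, Proposition \ref{p:classical}(i) and H\"older's inequality for series give
$$
\|c\,f_1\cdots f_m\|_{B^{n-k+2}}\lesssim\|c\|_{\mathcal B}\prod_i\|f_i\|_{B^{n-a_i}}
\le\|c\|_{\mathcal B}\prod_i\|f_i\|_{B^{n-k_i}}^{1-\alpha_i}\|f_i\|_{B^{n-k_i+2}}^{\alpha_i}.
$$
Integrate in time, using H\"older's inequality with the exponents $1/\alpha_i$.
\end{pf}

For the space $X$ of Theorem \ref{t1} we have, with equivalent norms,
\begin{equation}\label{spaces}
\begin{aligned}
E_I(X)&=(Y_0\cap Y_1)\times Y_1^N\times(Y_1+Y_2),\\
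L^1(X)&=(Z_0\cap Z_1)\times Z_1^N\times(Z_1+Z_2).
\end{aligned}
\end{equation}
More precisely, $q$ has both weights $0$ and $1$, the functions $u$ and $\cT^l$ have weight $1$, and $\cT^h$ has weight $2$.

\section{Global solutions for small initial data}\label{s:global}

We may assume that $\bar\rho=1$. Indeed, taking $\rho/\bar\rho$ as the density multiplies $\kappa$ by $\bar\rho$ and divides $\lambda,\mu,\eta,P_0,P_1$ by $\bar\rho$, which preserves $(S)$. Regard $p$ as a function of $(\rho,\theta)$, and set
$$
\beta=\p_\rho p(1,\bar\theta)>0,\qquad\gamma=\p_\theta p(1,\bar\theta),\qquad\delta=\bar T\Psi'(\bar T)>0 .
$$
Then $\bar TP_1(1)=\gamma\delta$. With $\mathcal L=\bar\mu\D+(\bar\lambda+\bar\mu)\n\dv$, system $(NHV)$ becomes
$$
\begin{cases}
\p_tq+\dv u=F,\\
\p_tu-\mathcal Lu+\n(\beta-\bar\kappa\D)q+\gamma\n\cT=G,\\
\p_t\cT-\bar\chi\D\cT+\gamma\delta\dv u=H,
\end{cases}
\leqno{(M)}
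$$
where $(F,G,H)=\cN(U)$ is given by
\begin{equation}\label{FGH}
\begin{aligned}
F={}&-q\dv u-u\cdot\n q,\\
G={}&-u\cdot\n u+(\rho^{-1}\dv D-\mathcal Lu)+\n\big((\kappa-\bar\kappa)\D q+\tfrac12\kappa'|\n q|^2\big)\\
&-(\rho^{-1}\p_\rho p-\beta)\n q-(\rho^{-1}\p_\theta p-\gamma)\n\cT,\\
H={}&-u\cdot\n\cT+\big(\rho^{-1}\dv(\chi\n\cT)-\bar\chi\D\cT\big)\\
&-(\rho^{-1}TP_1-\gamma\delta)\dv u+\rho^{-1}D:\n u .
\end{aligned}
\end{equation}

\subsection{The linear part}
In this subsection $F$, $G$, $H$ are given functions. On each dyadic annulus, the Fourier transform of $(M)$ is a linear differential equation in $L^2$ with a bounded generator. Its solution is therefore unique and is given by Duhamel's formula.

\begin{proposition}\label{p:linear}
The solution $U=(q,u,\cT)$ of $(M)$ with initial value $U_0$ has the following properties whenever the right-hand sides are finite.

{\rm(i)} For $k\ge0$,
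$$
\|(q,\n q,u,\cT)\|_{Y_k}\lesssim\|(q_0,\n q_0,u_0,\cT_0)\|_{B^{n-k}}+\|(F,\n F,G,H)\|_{Z_k}.
$$

{\rm(ii)} For $X=\tB^{n-1,n}\times(B^{n-1})^N\times\tB^{n-1,n-2}$,
\begin{equation}\label{lin}
\|U\|_{E_I(X)}\lesssim\|U_0\|_X+\|(F,G,H)\|_{L^1(X)}.
\end{equation}
\end{proposition}

\begin{pf}
(i) First let $F=G=H=0$. Fix $\xi$, and put $r=|\xi|$, $\omega=(\beta+\bar\kappa r^2)^{1/2}$, $g=\gamma\sqrt\delta$ and $\nu=\bar\lambda+2\bar\mu$. Define
$$
V=(a,v,b)=(\omega\widehat q,\ \widehat u,\ \widehat\cT/\sqrt\delta),\qquad z=i\xi\cdot v .
$$
Then $(M)$ reads
$$
a'=-\omega z,\qquad v'=-i\xi(\omega a+gb)-\bar\mu r^2v+(\bar\lambda+\bar\mu)i\xi z,\qquad b'=-gz-\bar\chi r^2b .
$$
The coupling terms cancel in the derivative of $|V|^2$. Since $|z|\le r|v|$, we get
$$
\tfrac12(|V|^2)'=-\bar\mu r^2|v|^2-(\bar\lambda+\bar\mu)|z|^2-\bar\chi r^2|b|^2\le-\min(\bar\mu,\nu,\bar\chi)\,r^2(|v|^2+|b|^2).
$$
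To obtain damping of $a$, let $Q=-\omega^{-1}\re(a\overline z)$, so that $|Q|\le\bar\kappa^{-1/2}|a||v|$. From $z'=r^2(\omega a+gb-\nu z)$ and $\omega\ge\sqrt\beta$ we find
$$
Q'=|z|^2-r^2|a|^2-\frac g\omega r^2\re(a\overline b)-\nu r^2Q\le-\tfrac12r^2|a|^2+Cr^2(|v|^2+|b|^2).
$$
For a small $\e>0$ independent of $\xi$, the function $L=|V|^2+\e Q$ thus satisfies $L\simeq|V|^2$ and $L'\le-2cr^2L$ with $c>0$. Hence
\begin{equation}\label{decay}
|V(t,\xi)|\lesssim e^{-c|\xi|^2t}|V(0,\xi)| .
\end{equation}

Now allow sources, and write $W=(q,\n q,u,\cT)$ and $f=(F,\n F,G,H)$. Since $|\widehat W|\simeq|V|$, Duhamel's formula and (\ref{decay}) give
$$
\|\D_jW(t)\|_{L^2}\lesssim e^{-c4^jt}\|\D_jW(0)\|_{L^2}+\int_0^te^{-c4^j(t-s)}\|\D_jf(s)\|_{L^2}\,ds,
$$
and therefore
$$
\|\D_jW\|_{L^\infty(L^2)}+4^j\|\D_jW\|_{L^1(L^2)}\lesssim\|\D_jW(0)\|_{L^2}+\|\D_jf\|_{L^1(L^2)} .
$$
Multiply by $2^{j(n-k)}$ and sum over $j$. Each block is continuous in time and the series converges uniformly, so $W\in C_b(B^{n-k})$. This proves (i).

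(ii) Let $\Theta$ solve
$$
\p_t\Theta-\bar\chi\D\Theta=H^h,\qquad\Theta(0)=\cT_0^h .
$$
The heat equation satisfies the analogue of (\ref{decay}), so the same summation gives
$$
\|\Theta\|_{Y_2}\lesssim\|\cT_0^h\|_{B^{n-2}}+\|H^h\|_{Z_2}.
$$
Moreover $\|\n\Theta\|_{Z_1}\simeq\|\Theta\|_{L^1(B^n)}\le\|\Theta\|_{Y_2}$. The triple $(q,u,\cT-\Theta)$ solves $(M)$ with data $(q_0,u_0,\cT_0^l)$ and sources $(F,\,G-\gamma\n\Theta,\,H^l)$. Apply (i) to it with $k=1$, and use (\ref{spaces}).
\end{pf}

\subsection{Coefficients independent of the temperature}\label{s:main}

\noindent\textbf{Proof of Theorem \ref{t1}.} Write $\|\cdot\|$ for the norm of $E_I(X)$. Choose $R_0\in(0,1]$ such that $\|U\|\le R_0$ implies $|q|\le1/2$. Smooth functions of $q$ on $[-1/2,1/2]$ are extended smoothly to $\R$.

\subsubsection*{1) The nonlinear estimate}
We claim that
\begin{equation}\label{nonlin}
\|\cN(U)-\cN(\widetilde U)\|_{L^1(X)}\lesssim(\|U\|+\|\widetilde U\|)\,\|U-\widetilde U\|\qquad\mbox{if }\|U\|,\|\widetilde U\|\le R_0 .
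\end{equation}
In (\ref{FGH}), the functions $\p_\rho p$ and $TP_1$ are affine in $\cT$, and all other coefficients depend on $q$ alone. A smooth function of $q$ that vanishes at $0$ has the form $q\phi(q)$ with $\phi$ smooth. Expand the derivatives and write $\cT=\cT^l+\cT^h$. Each component of $\cN(U)$ is then a finite sum of terms $\phi(q)\times(\mbox{monomial})$, with the monomials listed below.

Recall that $u$, $\cT^l$, $\cT^h$ have weights $1$, $1$, $2$, and that we may give $q$ either weight $0$ or weight $1$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
&\mbox{monomials}&\mbox{weight of }q&\mbox{total weight}\\ \hline
F&q\n u,\ \ u\n q&0\mbox{ and }1&2\mbox{ and }3\\ \hline
G&u\n u,\ \ q\n^2u,\ \ \n q\n u&0&3\\
&q\n^3q,\ \ \n q\n^2q,\ \ \n q\n q\n q&0&3\\
&q\n\cT^h,\ \ \cT^h\n q&0&3\\
&q\n\cT^l,\ \ \cT^l\n q,\ \ q\n q&1&3\\ \hline
H&u\n\cT^l,\ \ \cT^l\n u,\ \ q\n^2\cT^l,\ \ \n q\n\cT^l&0&3\\
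&q\n u&1&3\\
&u\n\cT^h,\ \ \cT^h\n u,\ \ q\n^2\cT^h,\ \ \n q\n\cT^h,\ \ \n u\n u&0&4
\end{array}
$$
Since $N\ge3$, all total weights lie in $[2,N+2)$. This is the only use of the assumption on $N$. Proposition \ref{p:count} places $F$ in $Z_0\cap Z_1$, $G$ in $Z_1$ and $H$ in $Z_1+Z_2$, as (\ref{spaces}) requires.

Proposition \ref{p:count} shows in fact that each term has the form $\Lambda(\phi(q),U,\dots,U)$, where
$$\Lambda:L^\infty(\mathcal B)\times E_I(X)^m\to L^1(X)$$
is bounded and multilinear and $m\in\{2,3\}$. By Proposition \ref{p:classical}(ii), $U\mapsto\phi(q)$ is bounded and Lipschitz from the ball of radius $R_0$ into $L^\infty(\mathcal B)$. Changing one argument of $\Lambda$ at a time gives (\ref{nonlin}).

\subsubsection*{2) Existence}
Let $\Phi(U)$ be the solution of the linear system $(M)$ with data $U_0$ and source $\cN(U)$. By (\ref{lin}), (\ref{nonlin}) and $\cN(0)=0$, there is $K\ge1$, independent of $I$, such that
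$$
\|\Phi(U)\|\le K\|U_0\|_X+K\|U\|^2,\qquad\|\Phi(U)-\Phi(\widetilde U)\|\le K(\|U\|+\|\widetilde U\|)\|U-\widetilde U\|
$$
on the ball of radius $R_0$. Take $R=\min(R_0,1/(4K))$ and $\e_0=R/(4K)$. If $\|U_0\|_X\le\e_0$, then $\Phi$ maps the closed ball of radius $R$ into the closed ball of radius $R/2$, with Lipschitz constant at most $1/2$. For $I=\R_+$, its fixed point $U$ is a global solution of $(NHV)$. It satisfies $\|U\|\le K\|U_0\|_X+\|U\|/4$, hence $\|U\|\le2K\|U_0\|_X$.

\subsubsection*{3) Uniqueness}
Let $\widetilde U\in E(X)$ be any solution with the same data. The function $y(t)=\|\widetilde U\|_{E_{[0,t]}(X)}$ is continuous, and $y(0)=\|U_0\|_X\le R/4$. If $y(t)\le R$, then $\widetilde U=\Phi(\widetilde U)$ on $[0,t]$ by uniqueness for the linear system, and so $y(t)\le R/2$. Thus $y$ takes no value in $(R/2,R]$, and by continuity $y\le R/2$ for all time. Hence $\widetilde U$ is a fixed point of $\Phi$ in the ball of radius $R$, and $\widetilde U=U$.\hfill$\Box$

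\bigskip
Steps 2 and 3 use only (\ref{lin}) and (\ref{nonlin}). For the other two theorems it is enough to check these two inequalities in the corresponding spaces.

\begin{pf}[Proof of Theorem \ref{t2}]
Let $J=(1-\D)^{1/2}$. The space $X$ of Theorem \ref{t2} is the image under $J^{-\e'}$ of the space in Proposition \ref{p:linear}(ii). Since $J$ commutes with $(M)$, inequality (\ref{lin}) holds.

For $\sigma\ge0$, Proposition \ref{p:classical} remains true when each norm $\|f\|$ is replaced by $\|J^\sigma f\|$ (Remark \ref{r:J} in the Appendix). The same is then true of Proposition \ref{p:count}. With $\sigma=\e'$, this covers the monomials of weight $2$ or $3$ in the table.

For a monomial of weight $4$, put $s=\min(1,\e')$ and $\sigma=\e'-s$. Choose a factor $f$ of weight $k\ge1$. We have $\|J^\sigma f\|_{Y_{k-s}}\lesssim\|J^{\e'}f\|_{Y_k}$, which lowers the total weight to $4-s<N+2$. Hence $J^\sigma$ applied to the corresponding term is bounded in $Z_{2-s}$. Finally, $J^s$ maps $B^{n-2+s}$ into $\tB^{n-2+s,n-2}\hookrightarrow\tB^{n-1,n-2}$. This is the bound required for $H$, and (\ref{nonlin}) follows as in Step 1.
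\end{pf}

\subsection{The general case}

\begin{pf}[Proof of Theorem \ref{t3}]
Let $W=(q,\n q,u,\cT)$. For the present space $X$,
$$
\|U\|_{E_I(X)}\simeq\|W\|_{Y_0\cap Y_1},\qquad\|(F,G,H)\|_{L^1(X)}\simeq\|(F,\n F,G,H)\|_{Z_0\cap Z_1}.
$$
So (\ref{lin}) is Proposition \ref{p:linear}(i) with $k=0$ and $k=1$.

Now both $q$ and $\cT$ belong to $C_b(B^n)$. Choose $R_0$ so that $(\rho,\theta)$ stays in a small neighbourhood of $(1,\bar\theta)$, and extend the coefficients smoothly from there. By (\ref{FGH}), the components of $(F,\n F,G,H)$ are sums of smooth functions $\phi(q,\cT)$ times monomials of the types
$$
W\n W,\qquad WW\n W,\qquad W\n^2W,\qquad\n W\n W .
$$
Each copy of $W$ may be given weight $0$ or $1$, so each monomial admits both total weights $2$ and $3$. As $3<N+2$, Proposition \ref{p:count} bounds every term in $Z_0\cap Z_1$, and (\ref{nonlin}) follows as in Step 1.
\end{pf}

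\section{Appendix}

\subsection{Products and composition}

\begin{pf}[Proof of Proposition \ref{p:classical}]
(i) The norms are sums over dyadic blocks. By symmetry, it therefore suffices to treat $f=\D_jf$ and $g=\D_kg$ with $j\le k$. The spectrum of $fg$ then lies in $\{|\xi|<2^{k+2}\}$.

If $j\le k-2$, it also lies in $\{|\xi|\ge2^{k-1}\}$. By (\ref{bern}) and $a\ge0$,
$$
\|fg\|_{B^{n-a-b}}\lesssim2^{k(n-a-b)}2^{jn}\|f\|_{L^2}\|g\|_{L^2}\le2^{j(n-a)}\|f\|_{L^2}\,2^{k(n-b)}\|g\|_{L^2}.
$$
If $j\in\{k-1,k\}$, we use $|\widehat{fg}|\lesssim\|f\|_{L^2}\|g\|_{L^2}$. Since $a+b<N$,
$$
\|fg\|_{B^{n-a-b}}\lesssim\sum_{i\le k+1}2^{i(N-a-b)}\|f\|_{L^2}\|g\|_{L^2}\lesssim2^{j(n-a)}\|f\|_{L^2}\,2^{k(n-b)}\|g\|_{L^2}.
$$

(ii) We use Meyer's telescoping series \cite{M}. Constants may depend on $\phi$ and on a bound for $\|f\|_{B^n}$. Let $S_jf=\sum_{i<j}\D_if$. By (\ref{bern}), $S_jf$ tends uniformly to $f$ as $j\to+\infty$ and to $0$ as $j\to-\infty$. Hence $\phi(f)-\phi(0)=\sum_jw_j$, where
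$$
w_j=\phi(S_{j+1}f)-\phi(S_jf)=\D_jf\cdot\int_0^1\n\phi(S_jf+s\D_jf)\,ds .
$$
By (\ref{bern}) and the chain rule, the derivatives of order $m$ of the integral are $O(2^{jm})$ in $L^\infty$. Thus $\|\n^mw_j\|_{L^2}\lesssim2^{jm}\|\D_jf\|_{L^2}$ for each $m\ge0$. Fixing $m>n$, we obtain
$$
\|w_j\|_{B^n}\lesssim\sum_i2^{in}\min(1,2^{m(j-i)})\|\D_jf\|_{L^2}\lesssim2^{jn}\|\D_jf\|_{L^2}.
$$
Summing over $j$ proves boundedness. For the Lipschitz bound, write $\phi(f)-\phi(g)=(f-g)\cdot\psi(f,g)$ with $\psi$ smooth on $\R^{2d}$. Then apply the boundedness just proved to $\psi$, and use (i) with $a=b=0$.
\end{pf}

\begin{remark}\label{r:J}
The same proof applies to the norms $\|J^\sigma\cdot\|_{B^s}$, $\sigma\ge0$, in which block $j$ carries the extra factor $\max(1,2^{j\sigma})$. In (i), the factor on the spectrum of $fg$ is at most a constant times that of $g$. In (ii), take $m>n+\sigma$.
\end{remark}

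\subsection{The sign condition on the pressure}
We justify Remark \ref{r:sign}. Take $N=3$, $A=\bar\rho=\bar\theta=1$, $\kappa=\mu=\eta=1$, $\lambda=0$, and
$$P_0(\rho)=\rho,\qquad P_1(\rho)=2(1-\rho).$$
Then $P_0'>0$, but $p=1-q-2q\cT$, so the last condition of $(S)$ fails. Let $X$ be as in Theorem \ref{t1}, and suppose that $U\in E(X)$ solves $(NHV)$ with $u_0=0$. Multiply the momentum equation by $\rho$, take its divergence, and use the mass equation. This gives
$$
(\p_t-\D)^2q+\D q=h,\qquad h=\dv\dv(\rho u\otimes u)+2\D\dv(qu)-2\D(q\cT)-\dv(q\n\D q).
$$
By (\ref{bern}), $B^{1/2}\hookrightarrow L^3$. Hence $q,u,\cT^l\in L^\infty(L^3)$, $\cT^h\in L^2(L^3)$ and $\n\D q\in L^1(L^3)$, while $\rho$ is bounded. The four products in $h$ thus belong to $L^1(L^{3/2})+L^\infty(L^{3/2})$. Let $r=|\xi|$ and $\mathcal C=\{1/4\le r\le1/2\}$. The Hausdorff--Young inequality gives
$$\widehat h\in L^1(L^3(\mathcal C))+L^\infty(L^3(\mathcal C)).$$

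The function
$$y=(\p_t+r^2+r)\widehat q=(r^2+r)\widehat q-i\xi\cdot\widehat{\rho u}$$
belongs to $C_b(\R_+;L^2(\mathcal C))$ and satisfies $\p_ty=(r-r^2)y+\widehat h$. Since $r-r^2\ge3/16$ on $\mathcal C$, the boundedness of $y$ forces
$$
(r^2+r)\widehat q_0=y(0)=-\int_0^\infty e^{-(r-r^2)t}\,\widehat h(t)\,dt\ \in L^3(\mathcal C).
$$
Now choose $\widehat q_0$ real, even, supported in $\mathcal C$ and in $L^2\setminus L^3$. The data $(\e q_0,0,0)$ are arbitrarily small in $X$ as $\e\to0$, and for $\e>0$ they have no solution in $E(X)$.

\end{document}
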